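\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Uniqueness and index in genus zero]{Uniqueness and Morse index of prismatic and Platonic free boundary minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran and, independently, Karpukhin and Schulz showed that a prismatic free boundary minimal $b$-noid in the unit ball has index $2b$ and nullity three. We prove that this surface is unique for every $b\ge3$, even if only its rotational symmetries are assumed. In particular, the three known constructions give the same surface. We prove the same uniqueness theorem for seven polyhedral configurations, and show that the tetrahedral, octahedral and icosahedral surfaces have index $9$, $15$ and $33$ and nullity three. With no symmetry assumption, we show that every embedded free boundary minimal surface of genus zero with $b\ge2$ boundary components has index at least $b+1$.
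\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_b$ be the set of compact, connected, properly embedded free boundary minimal surfaces in the unit ball of $\R^3$ with genus zero and $b$ boundary components. The index $\Ind(\Sigma)$ and the nullity of $\Sigma\in\cM_b$ are those of the form
\[
 S(f,f)=\int_\Sigma\bigl(|\nabla f|^2-|A|^2f^2\bigr)-\int_{\partial\Sigma}f^2,
 \qquad f\in H^1(\Sigma).
\]
We write $\cN$ for the span of the eigenfunctions of $S$ with negative eigenvalue.

\subsection*{Known results}
Tran \cite[Thm.~1.3]{T} and Karpukhin--Schulz \cite[Thm.~1.1]{KS} proved that if $\Sigma\in\cM_b$, $b\ge3$, is invariant under the prismatic group $D_{bh}$ of order $4b$, then it has index $2b$ and nullity $3$. Such surfaces were constructed by Folha--Pacard--Zolotareva \cite{FPZ} for large $b$ and by Karpukhin--Kusner--McGrath--Stern \cite{KKMS} for all $b$. Franz--Schulz \cite[Thm.~5.1]{FrS} constructed surfaces in $\cM_b$ invariant under the rotation subgroup of $D_{bh}$, and conjectured that their symmetry group is $D_{bh}$. Whether the three constructions agree is left open in \cite[Rem.~1.2]{T} and \cite[Rem.~1.2]{KS}. Uniqueness is known for $b=1$ \cite{N} and for $b=2$ \cite{PZ,CG}.

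For a general $\Sigma\in\cM_b$ with $b\ge3$, the best bounds we know of are
\[
 \max\{4,(b-1)/3\}\le\Ind(\Sigma)\le3b-3 .
\]
See \cite{FS,Dev,Sar,ACS} for the lower bound and \cite{T,PSW} for the upper bound. The upper bound is known to be attained by the prismatic trinoid, and by a surface with $b=61$ which Platt--Schulz--Wood \cite{PSW} obtained with computer assistance.

Ketover \cite{Ket} constructed tetrahedral, octahedral and icosahedral surfaces with $b=4,6,12$; see also \cite{KKMS}. Given their mirror symmetries, \cite[Thm.~1.10]{T} and the bounds of Carlotto--Schulz--Wiygul (see \cite{CSW} and \cite[Thm.~2.6]{T}) show that their indices are at least $7$, $8$ and $9$.

\subsection*{New results}
Let $D_b,T,O,I\subset SO(3)$ be the dihedral, tetrahedral, octahedral and icosahedral \emph{rotation} groups, of orders $2b,12,24,60$. Each of these groups $H$ has index two in a unique reflection group $G\subset O(3)$. We consider the following cases.
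\[
\begin{array}{c|cccc|cc}
 H & D_b & T & O & I & O & I\\
 b & b\ge3 & 4 & 6 & 12 & 8\text{ or }12 & 20\text{ or }30\\ \hline
 G & D_{bh} & T_d & O_h & I_h & O_h & I_h\\
 \text{index} & 2b & 9 & 15 & 33 & &
\end{array}
\]

\begin{theorem}\label{thm:A}
Let $(H,b)$ be one of the pairs in the table, and let $\Sigma\in\cM_b$ be $H$-invariant.
\begin{enumerate}
\item[(a)] The full symmetry group of $\Sigma$ is $G$.
\item[(b)] Every $H$-invariant surface in $\cM_b$ is congruent to $\Sigma$.
\item[(c)] In the first four columns, $\Sigma$ has the listed index and nullity $3$. For $(T,4)$, $(O,6)$ and $(I,12)$ we have $\cN\oplus\ker S\cong\mathcal P\otimes\R^3$ as representations of $G$, where $\mathcal P$ is the permutation representation on the boundary components.
\end{enumerate}
\end{theorem}

The first column of (c) follows from (a) and the theorem of \cite{T,KS}. Thus Theorem~\ref{thm:A} halves the symmetry group assumed there, adds uniqueness to the conclusion, and extends the index computation to three further surfaces.

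\begin{corollary}
For each $b\ge3$ there is exactly one $D_b$-invariant surface in $\cM_b$ up to congruence, and its symmetry group is $D_{bh}$. In particular, the $b$-noids of \cite{FPZ}, \cite{FrS} and \cite{KKMS} are congruent.
\end{corollary}

Our second theorem needs no symmetry.

\begin{theorem}\label{thm:B}
Every $\Sigma\in\cM_b$ with $b\ge2$ satisfies $\Ind(\Sigma)\ge b+1$.
\end{theorem}

An embedded free boundary minimal surface of index four has genus zero \cite{Dev,T20} and is conjectured to be the critical catenoid. The cases $3\le b\le13$ were open \cite[Rem.~1.11]{T}. Theorem~\ref{thm:B} excludes all of them except $b=3$, which we do not settle. Nor do we determine the index in the last two columns of the table. The computations of Chen--Osting \cite[Conj.~1.1]{CO} suggest that the optimal general lower bound is $2b$.

\section{Preliminaries}

Let $\Sigma\in\cM_b$ with $b\ge2$. Let $X$ be the position vector, $\nu$ a unit normal, $A(v,w)=\ip{D_vw}{\nu}$, $\eta$ the outward conormal, and $\tau=X'$ a unit tangent of $\partial\Sigma$. The boundary length is $L=2|\Sigma|$. The functions
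\[
 \zeta=\ip X\nu,\qquad R_a=\ip{a\times X}{\nu}\quad(a\in\R^3)
\]
are annihilated by $\Delta+|A|^2$. Along $\partial\Sigma$ we have $\eta=X$, $\zeta=0$, $A(\eta,\tau)=0$ and $\partial_\eta R_a=R_a$. With $\kappa=-A(\tau,\tau)$, we also have
\begin{equation}\label{eq:frame}
 \tau'=-X-\kappa\nu,\qquad \nu'=\kappa\tau,\qquad
 \partial_\eta\nu=-\kappa X,\qquad \partial_\eta\zeta=-\kappa .
\end{equation}
These identities are standard; see \cite[Lemma~2.1]{T}. We use three known results.
\begin{enumerate}
\item[(K1)] $\Sigma$ is a radial graph: $0\notin\Sigma$, each ray from $0$ meets $\Sigma$ at most once, and $\zeta\neq0$ in the interior \cite[Lemma~2.1]{MZ}.
\item[(K2)] If $u\in H^1(\Sigma)$ and $\int_{\partial\Sigma}u=0$, then $\int_\Sigma|\nabla u|^2\ge\int_{\partial\Sigma}u^2$. Equality holds only for linear combinations of the coordinate functions. Indeed, the first Steklov eigenvalue is one by Chodosh--Gianocca \cite[Thm.~1.1]{CG}, and its multiplicity is at most three \cite[Thm.~2.3]{FS}.
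\item[(K3)] If $b\ge3$, then $\Ind(\Sigma)\le3b-3$, and in case of equality the nullity is $3$ \cite[Thm.~1.3]{PSW}.
\end{enumerate}

We choose $\nu$ so that $\zeta>0$ in the interior. Every symmetry $\gamma\in O(3)$ of $\Sigma$ then satisfies $\nu\circ\gamma=\gamma\nu$. Hence $\gamma$ preserves the orientation of $\Sigma$ exactly when $\det\gamma=1$, and $\Sigma$ meets its mirror planes orthogonally.

By Hopf's lemma, $\kappa>0$. So each boundary component $\Gamma_j$ bounds a strictly convex closed disc $K_j$ in an open hemisphere of $\Sph$, with inner normal $-\nu$. The geodesic entering $\Sigma$ orthogonally at a boundary point is $(1-r)X+\frac12r^2\kappa\nu+O(r^3)$, and its radial projection lies outside $K_j$ for small $r>0$. By (K1), the $K_j$ are therefore disjoint, and radial projection maps $\Sigma$ homeomorphically onto the complement of their interiors. We call the $K_j$ the \emph{holes}. The \emph{centre} of a hole is its normalized barycentre, which lies in its interior. Let $V$ be the set of the $b$ centres. Every symmetry of $\Sigma$ preserves $V$.

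\begin{lemma}\label{lem:count}
If $S\le0$ on a finite-dimensional space $Z\subset H^1(\Sigma)$, then the $L^2$-projection $Z\to\cN$ has kernel $Z\cap\ker S$. Hence $\Ind(\Sigma)\ge\dim Z-\dim(Z\cap\ker S)$.
\end{lemma}

\begin{proof}
On $\cN^\perp$ the form $S$ is nonnegative and vanishes exactly on $\ker S$.
\end{proof}

\section{Rotations force reflections}

The next lemma follows an idea of Montiel and Ros \cite{MR86}.

\begin{lemma}\label{lem:rigid}
Let $Y:\Sigma\to\R^3$ be a smooth conformal immersion with $|Y|=1$ on $\partial\Sigma$, $\int_{\partial\Sigma}Y=0$ and $\int_\Sigma|\nabla Y|^2=L$. Then $Y=BX$ for some $B\in O(3)$.
\end{lemma}

\begin{proof}
Each component of $Y$ gives equality in (K2), so $Y=BX$ for a matrix $B$. At $x\in\partial\Sigma$ we have $|B\eta|=|Y|=1$, so by conformality $B$ is isometric on the plane $\nu(x)^\perp$. Since $\nu'\ne0$, the quadratic form $|Bv|^2-|v|^2$ vanishes on infinitely many planes. Hence it is zero.
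\end{proof}

The $H$-orbits in $\Sph$ with fewer than $|H|$ points are the orbits of the three vertices of a chamber of $G$. For $H=D_b,T,O,I$ their sizes are
\[
 (2,b,b),\qquad(4,4,6),\qquad(6,8,12),\qquad(12,20,30).
\]
So for each pair in the table, an $H$-invariant set of $b$ points is a single such orbit. Its full symmetry group is $G$, and it is unique up to a rotation normalizing $G$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
We use the equivariant form of Koebe's theorem \cite[Lemma~2.7]{T}. It gives a conformal diffeomorphism $F$ from $\Sigma$ onto the complement $\Omega\subset\Sph$ of $b$ open round caps with disjoint closures, such that $\hat H=FHF^{-1}$ is a subgroup of $SO(3)$. Being isomorphic to $H$, this subgroup is conjugate to $H$. By the preceding paragraph it permutes the caps transitively. So the caps are congruent, and $\Omega$ is invariant under the corresponding reflection group $\hat G\supset\hat H$.

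Let $s\in\hat G$ be a reflection, and put $\varphi=F^{-1}sF$ and $Y=X\circ\varphi$. The anticonformal involution $\varphi$ normalizes $H$, and $Y\circ h=(\varphi h\varphi^{-1})Y$ for $h\in H$. Since $H$ acts isometrically on $\Sigma$, the vector $\int_{\partial\Sigma}Y$ is fixed by $H$, and so it vanishes. By conformal invariance, $\int|\nabla Y|^2=\int|\nabla X|^2=L$. Lemma~\ref{lem:rigid} shows that $\varphi$ is the restriction of some $B\in O(3)$.

The map $B$ is an involution with $\det B=-1$. The mirror of $s$ meets $\Omega$, since each cap is smaller than a hemisphere. So $B$ fixes a point of $\Sigma$ and is therefore a reflection. Thus $F^{-1}\hat GF$ is a reflection group of symmetries of $\Sigma$ with rotation subgroup $H$, and it equals $G$. There are no further symmetries, because $G$ is the full symmetry group of $V$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

The $G$-invariant conformal structures form a one-parameter family. We show that the least equivariant energy, as a function of this parameter, has no local minimum, while each of our surfaces gives a strict local maximum.

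\subsection{The fundamental quadrilateral}
Fix a closed chamber $C\subset\R^3$ of $G$, spanned by unit vectors $v_0,v_1,v_2$, where the orbit $Gv_0$ has $b$ points. Let $\Pi_i$ be the plane of the wall opposite $v_i$, $s_i$ the reflection in $\Pi_i$, and $n_i$ the unit normal of $\Pi_i$ pointing into $C$. After a rotation, any surface as in Theorem~\ref{thm:A} is $G$-invariant with $V=Gv_0$.

A hole that meets a mirror is preserved by the reflection, because the holes are disjoint. Its centre then lies on that mirror. It follows that the only hole meeting $C$ is the one centred at $v_0$, and that this hole misses $\Pi_0$. As the hole is convex, $\Sigma_C=\Sigma\cap C$ is a curvilinear quadrilateral. Its sides are an arc $\Gamma\subset\partial\Sigma$ and three arcs $W_i\subset\Pi_i$, with $W_0$ opposite $\Gamma$.

For $m>0$, label the sides of the rectangle $[0,1]\times[0,m]$ by
\[
 W_0=\{x=0\},\qquad\Gamma=\{x=1\},\qquad W_1=\{y=0\},\qquad W_2=\{y=m\}.
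\]
Take one copy for each $\gamma\in G$, and glue the copies $\gamma$ and $\gamma s_i$ along $W_i$. The result $M_m$ is a flat surface with geodesic boundary and finitely many interior cone points. We regard it as a bordered Riemann surface with a $G$-action.

With any smooth $G$-invariant metric, $\Sigma$ or $M_{m'}$ is equivariantly conformal to some $M_m$: map the fundamental quadrilateral conformally to a rectangle and reflect. The \emph{modulus} $m$ is given by the classical formulas
\begin{equation}\label{eq:modulus}
 m=\min_{h|_{W_0}=0,\ h|_\Gamma=1}\int|\nabla h|^2,
 \qquad
 \frac1m=\min_{h|_{W_1}=0,\ h|_{W_2}=1}\int|\nabla h|^2,
\end{equation}
where the integrals are over the quadrilateral.

\begin{lemma}\label{lem:quad}
Let $\beta$ be the real part of a holomorphic quadratic differential on $M_m$, smooth up to the boundary. If $\beta$ is $G$-invariant and $\beta(\eta,\tau)=0$ on $\partial M_m$, then $\beta$ is a constant multiple of $dx^2-dy^2$.
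\end{lemma}

\begin{proof}
On the rectangle write $\beta=\operatorname{Re}(\phi\,dz^2)$ with $z=x+iy$. The function $\phi$ is holomorphic and integrable. It is real on $\Gamma$ by hypothesis, and real on the $W_i$ by invariance. Schwarz reflection extends it to a doubly periodic function which is holomorphic away from the corners and even about each corner. An integrable isolated singularity is at worst a simple pole, and evenness excludes a simple pole. So $\phi$ is a real constant.
\end{proof}

\subsection{The least equivariant energy}
Put $E(u)=\frac12\int|\nabla u|^2$ and
\[
 e(m)=\inf\bigl\{E(u):\ u\in H^1(M_m;\R^3)\text{ is $G$-equivariant},\ |u|=1\text{ on }\partial M_m\bigr\}.
\]
Stretching the $y$-coordinate turns an admissible map $u$ on $M_m$ into an admissible map on $M_{m'}$. Therefore
\begin{equation}\label{eq:stretch}
 e(m')\le\frac12\int_{M_m}\Bigl(\frac{m'}m|u_x|^2+\frac m{m'}|u_y|^2\Bigr)dx\,dy .
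\end{equation}
Since $\Sigma$ provides an admissible map for one modulus, $e$ is finite and continuous.

Equivariant maps have mean zero, because $G$ fixes no nonzero vector. The direct method therefore gives a minimizer $u$, which is nonconstant. Averaging a test field over $G$ does not change the first variation of $E$ at $u$. Hence $u$ is harmonic and $|u|\le1$. For the same reason, $\int\ip{\nabla u}{\nabla\xi}=0$ for all $\xi\in H^1\cap L^\infty$ with $\xi\perp u$ on the boundary; for equivariant $\xi$, use the variation $(u+t\xi)/\sqrt{1+t^2|\xi|^2}$.

Thus $u$ is a weakly harmonic map with free boundary on $\Sph$. On a surface, such maps are smooth up to the boundary \cite{Sch,DP}. So $\partial_\eta u=\varrho u$ on $\partial M_m$, and $\varrho>0$ by Hopf's lemma applied to $|u|^2$.

\begin{lemma}\label{lem:max}
If some minimizer $u$ for $e(m)$ is weakly conformal, then $m$ is a strict local maximum point of $e$.
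\end{lemma}

\begin{proof}
The map $u$ is a branched minimal immersion of area $e(m)$. Since $\varrho>0$, it has finitely many branch points, all interior. Its oriented unit normal $\nu$ is equivariant, because $\gamma\in G$ changes the orientations of both $M_m$ and $\R^3$ by $\det\gamma$. Also $\nu\perp u$ on the boundary.

Using a logarithmic cutoff, choose a smooth $G$-invariant function $f$ which equals $1$ near $\partial M_m$, vanishes near the branch points, and satisfies $\int|\nabla f|^2<2e(m)$. The maps
\[
 u_t=\frac{u+tf\nu}{\sqrt{1+t^2}}
\]
are equivariant and send the boundary to $\Sph$. Their areas satisfy
\begin{equation}\label{eq:area}
 a(t)=e(m)+\frac{t^2}2\Bigl(\int\bigl(|\nabla f|^2-|A|^2f^2\bigr)-2e(m)\Bigr)+O(t^3)\le e(m)-\delta t^2
\end{equation}
for some $\delta>0$ and all small $t$.

Let $g_0$ be a smooth invariant conformal metric on $M_m$, and write $u^*g_{\R^3}=\lambda g_0$. The tensors $g_t=\lambda^{-1}(u+tf\nu)^*g_{\R^3}$ equal $g_0$ near the branch points. For small $t$ they form a smooth family of invariant metrics, and $u_t$ is weakly conformal for $g_t$. The modulus $m_t$ of $g_t$ is continuous in $t$, and
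\begin{equation}\label{eq:less}
 e(m_t)\le a(t)<e(m)\qquad\text{for small }t\ne0.
\end{equation}

Test \eqref{eq:modulus} for $g_t$ with the two minimizers for $g_0$. This gives constants $\alpha,\alpha'$ with
\[
 m_t/m\le1+\alpha t+O(t^2),\qquad m/m_t\le1+\alpha't+O(t^2).
\]
Multiplying these and using both signs of $t$ gives $\alpha'=-\alpha$. Hence $m_t/m=1+\alpha t+O(t^2)$.

Suppose that $\alpha=0$. Regard $u_t$ as a weakly conformal map on $M_{m_t}$. Then \eqref{eq:stretch} and \eqref{eq:area} give
\[
 e(m)\le\frac12\Bigl(\frac m{m_t}+\frac{m_t}m\Bigr)a(t)\le\bigl(1+O(t^4)\bigr)\bigl(e(m)-\delta t^2\bigr),
\]
which is false for small $t\neq0$. So $\alpha\ne0$, and the values $m_t$ fill a neighbourhood of $m$. The lemma follows from \eqref{eq:less}.
\end{proof}

\begin{lemma}\label{lem:nomin}
The function $e$ has no local minimum point in $(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $m$ is one, and let $u$ be a minimizer for $e(m)$. The right side of \eqref{eq:stretch} then has a local minimum at $m'=m$, so $\int(|u_x|^2-|u_y|^2)\,dx\,dy=0$. The trace-free part of $u^*g_{\R^3}$ satisfies the hypotheses of Lemma~\ref{lem:quad}, because $u$ is harmonic and equivariant and $\partial_\eta u=\varrho u$. So it is a constant multiple of $dx^2-dy^2$, and the integral identity shows that the constant is zero. Thus $u$ is weakly conformal, contradicting Lemma~\ref{lem:max}.
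\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Let $\Sigma$ and $\Sigma'$ be two such surfaces, positioned as above, with moduli $m\le m'$. An admissible map $u$ on $M_m\cong\Sigma$ satisfies $\int_{\partial\Sigma}u=0$ by equivariance. So (K2) gives $E(u)\ge L/2=E(X)$. Thus $X$ is a conformal minimizer and $e(m)=|\Sigma|$. The same holds for $\Sigma'$.

By Lemma~\ref{lem:max}, both $m$ and $m'$ are strict local maximum points of $e$. If $m<m'$, the minimum of $e$ over $[m,m']$ is attained in the interior, contradicting Lemma~\ref{lem:nomin}. Hence $m=m'$ and $|\Sigma|=|\Sigma'|$. The equivariant conformal diffeomorphism $Y:\Sigma\to\Sigma'$ now satisfies the hypotheses of Lemma~\ref{lem:rigid}, so it is the restriction of an element of $O(3)$.
\end{proof}

\section{The index}

For $(D_b,b)$, part (a) shows that $\Sigma$ is $D_{bh}$-invariant, with holes centred at the vertices of a regular equatorial $b$-gon. So \cite[Thm.~1.3]{T} applies and gives index $2b$ and nullity $3$.

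Now let $(H,b)$ be $(T,4)$, $(O,6)$ or $(I,12)$, and put $k=3,4,5$ respectively. Then $|G|=2kb$. We will construct a $3b$-dimensional space on which $S\le0$. Cutting a Jacobi field along mirrors is a familiar source of test functions \cite{MR91,CSW,T}. Here we use functions which equal some $R_a$ on each chamber, with the axis $a$ varying from chamber to chamber.

We keep the notation of Section~\ref{sec:unique}. Label the chamber so that its dihedral angles at $v_0,v_1,v_2$ are $\pi/k,\pi/2,\pi/3$. Replacing $C$ by a mirror image if necessary, assume that $\det(v_0,v_1,v_2)>0$. Let $d_i=v_i/\ip{v_i}{n_i}$ be the basis dual to $(n_i)$, and put $c=\cos(\pi/k)$. Then
\begin{equation}\label{eq:normals}
 n_0=d_0-\tfrac12d_1,\qquad n_1=d_1-\tfrac12d_0-c\,d_2,\qquad n_2=d_2-c\,d_1 .
\end{equation}

Let $S_C$ be the index form with the integrals restricted to $\Sigma_C$ and $\Gamma$. The inward conormal along $W_i$ is $n_i$, so
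\begin{equation}\label{eq:green}
 S_C(R_a,w)=-\sum_{i=0}^2\int_{W_i}w\,\partial_{n_i}R_a\qquad\text{for }w\in H^1(\Sigma_C).
\end{equation}
Under $s_i$, the function $R_a$ is odd if $a\in\Pi_i$, and $R_{n_i}$ is even. Define
\[
 \phi_0=R_{d_0},\qquad\phi_1=-R_{d_1},\qquad\phi_2=R_{d_2}\qquad\text{on }\Sigma_C .
\]
Then
\begin{equation}\label{eq:bc}
 \phi_j=0\ \text{ on }W_i\ \text{ for }j\ne i,\qquad\partial_{n_i}R_{n_i}=0\ \text{ on }W_i .
\end{equation}
The $\phi_i$ are linearly independent. Otherwise $R_a\equiv0$ for some $a\neq0$, so $\Sigma$ would be rotationally symmetric and $b\le2$.

\subsection{The form on one chamber}

\begin{lemma}\label{lem:stable}
If $w\in H^1(\Sigma_C)$ vanishes on $W_1\cup W_2$ and $S_C(w,w)\le0$, then $w=0$.
\end{lemma}

\begin{proof}
Suppose that $w\ne0$. Extend $w$ evenly across $W_0$ to the adjacent chamber, and then by zero. Its $G$-translates are $|G|/2=kb$ functions in $H^1(\Sigma)$ whose supports have disjoint interiors. So $S\le0$ on their span $Z$. By unique continuation, an element of $Z\cap\ker S$ is determined by its restriction to $\Sigma_C$, whence $\dim(Z\cap\ker S)\le1$. Lemma~\ref{lem:count} gives $\Ind(\Sigma)\ge kb-1>3b-3$, contradicting (K3).
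\end{proof}

\begin{lemma}\label{lem:signs}
The functions $\phi_0,\phi_1,\phi_2$ are nonnegative on $\Sigma_C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quad}, $A$ is a constant multiple of $dx^2-dy^2$. It is negative on the tangent of $\Gamma$, so it is positive on the tangents of $W_1$ and $W_2$ away from their endpoints. These two arcs are geodesics, so in arclength
\[
 (|X|^2)''=2+2\zeta A(X',X')>0
\]
along them. Their interior endpoints lie on rotation axes, where $X$ is parallel to $\nu$ and hence $(|X|^2)'=0$. So $|X|$ increases towards $\Gamma$ along both $W_1$ and $W_2$.

At an interior point of $W_i$, $i=1,2$, consider the vector $\xi=n_i\times X-(R_{n_i}/\zeta)X$. It is tangent to $W_i$, and $\ip\xi X=-|X|^2R_{n_i}/\zeta$. Since $n_2$ is a positive multiple of $v_0\times v_1$, the vector $\xi$ points away from $\Gamma$ on $W_2$. Since $n_1$ is a positive multiple of $v_2\times v_0$, it points towards $\Gamma$ on $W_1$. Hence $\phi_2=R_{n_2}\ge0$ on $W_2$, and $\phi_1=-R_{n_1}\ge0$ on $W_1$.

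For $i=1,2$, the function $w=\max(-\phi_i,0)$ therefore vanishes on all three walls. By \eqref{eq:green}, $S_C(w,w)=-S_C(\phi_i,w)=0$. Lemma~\ref{lem:stable} gives $w=0$, that is, $\phi_i\ge0$.

Finally, $R_{n_0}=\phi_0+\frac12\phi_1$ by \eqref{eq:normals}. Since $\phi_1$ is nonnegative and vanishes on $W_0$, \eqref{eq:bc} gives $\partial_{n_0}\phi_0=-\frac12\partial_{n_0}\phi_1\le0$ on $W_0$. The function $w=\max(-\phi_0,0)$ vanishes on $W_1\cup W_2$, and
\[
 S_C(w,w)=-S_C(\phi_0,w)=\int_{W_0}w\,\partial_{n_0}\phi_0\le0 .
\]
Lemma~\ref{lem:stable} again gives $w=0$.
\end{proof}

For $i\ne j$, it follows from \eqref{eq:green}, \eqref{eq:bc} and Lemma~\ref{lem:signs} that
\begin{equation}\label{eq:off}
 \lambda_{ij}:=-S_C(\phi_i,\phi_j)=\int_{W_i}\phi_i\,\partial_{n_i}\phi_j\ \ge\ 0 .
\end{equation}
Also $S_C(R_{n_i},\phi_i)=0$ by \eqref{eq:green} and \eqref{eq:bc}. By \eqref{eq:normals}, this determines the diagonal entries:
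\begin{equation}\label{eq:diag}
 S_C(\phi_0,\phi_0)=\tfrac12\lambda_{01},\qquad
 S_C(\phi_1,\phi_1)=\tfrac12\lambda_{01}+c\lambda_{12},\qquad
 S_C(\phi_2,\phi_2)=c\lambda_{12}.
\end{equation}
We will need only the signs of the three numbers $\lambda_{ij}$.

\subsection{The test space}
On $\ell^2(G)$ let $P_i$ be the orthogonal projection
\[
 (P_ia)(\gamma)=\tfrac12\bigl(a(\gamma)+a(\gamma s_i)\bigr).
\]
Given $a_0,a_1,a_2\in\ell^2(G)$ with $P_ia_i=a_i$, define $f$ on $\Sigma$ by
\[
 f(\gamma z)=\sum_{i=0}^2a_i(\gamma)\phi_i(z),\qquad z\in\Sigma_C,\ \gamma\in G.
\]
By \eqref{eq:bc}, the definitions on adjacent chambers agree on their common wall. So $f\in H^1(\Sigma)$. Summing \eqref{eq:off} and \eqref{eq:diag} over the chambers gives
\begin{equation}\label{eq:three}
\begin{split}
 S(f,f)={}&\lambda_{12}\bigl(c\|a_1\|^2+c\|a_2\|^2-2\ip{a_1}{a_2}\bigr)\\
 &+\lambda_{01}\bigl(\tfrac12\|a_0\|^2+\tfrac12\|a_1\|^2-2\ip{a_0}{a_1}\bigr)
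 -2\lambda_{02}\ip{a_0}{a_2}.
\end{split}
\end{equation}

For $i=1,2$, let $w_i\in\Pi_i\cap v_0^\perp$ be the unit tangent at $v_0$ pointing along the corresponding side of the triangle $C\cap\Sph$. Then $\ip{w_1}{w_2}=c$. For each centre $v\in V$ choose $\rho_v\in\R$ and $t_v\in v^\perp$. Writing $v=\gamma v_0$, set
\begin{equation}\label{eq:choice}
 a_2(\gamma)=\rho_v+\ip{t_v}{\gamma w_2},\qquad
 a_1(\gamma)=c\rho_v+\ip{t_v}{\gamma w_1},\qquad
 a_0=2P_0a_1 .
\end{equation}
Then $P_ia_i=a_i$ for all $i$, since $s_i$ fixes $v_0$ and $w_i$ for $i=1,2$. Let $Z$ be the space of the resulting functions $f$.

As $\gamma$ runs through the $2k$ elements with $\gamma v_0=v$, the vector $\gamma w_i$ runs twice through the vertices of a regular $k$-gon in $v^\perp$. Since $k\ge3$,
\begin{equation}\label{eq:norms}
 \|a_2\|^2=k\sum_{v}\bigl(2\rho_v^2+|t_v|^2\bigr),\qquad
 \|a_1\|^2=k\sum_{v}\bigl(2c^2\rho_v^2+|t_v|^2\bigr).
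\end{equation}
In particular, $f$ determines all the $\rho_v$ and $t_v$, so $\dim Z=3b$. The correspondence $f\leftrightarrow(\rho_vv+t_v)_{v\in V}$ is a $G$-isomorphism $Z\cong\mathcal P\otimes\R^3$.

\begin{lemma}\label{lem:Z}
$S\le0$ on $Z$.
\end{lemma}

\begin{proof}
We show that each of the three terms in \eqref{eq:three} is nonpositive.

Since $\frac12(w_1+s_2w_1)=cw_2$, we have $P_2a_1=ca_2$. Thus $\ip{a_1}{a_2}=c\|a_2\|^2$, and the first bracket equals $c(\|a_1\|^2-\|a_2\|^2)$. This is nonpositive by \eqref{eq:norms}.

The second bracket equals $\frac12\|a_1\|^2-2\|P_0a_1\|^2$. The group generated by $s_0$ and $s_1$ has order six. On one of its left cosets, $a_1$ takes three values $x_1,x_2,x_3$, each twice, and $P_0a_1$ takes the values $(x_i+x_j)/2$, $i<j$, each twice. This coset contributes
\[
 \sum_ix_i^2-\sum_{i<j}(x_i+x_j)^2=-(x_1+x_2+x_3)^2\le0 .
\]

Finally, $\Pi_0\perp\Pi_2$, so $P_0$ and $P_2$ commute. Hence
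\[
 \ip{a_0}{a_2}=2\ip{P_0a_1}{P_2a_2}=2\ip{P_0P_2a_1}{a_2}=2c\|P_0a_2\|^2\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(c)]
An element of $Z\cap\ker S$ equals some $R_a$ on $\Sigma_C$, hence on all of $\Sigma$ by unique continuation. So $\dim(Z\cap\ker S)\le3$, and Lemmas~\ref{lem:count} and~\ref{lem:Z} give $\Ind(\Sigma)\ge3b-3$. By (K3), the index is exactly $3b-3$, which is $9$, $15$ or $33$, and the nullity is $3$.

Counting dimensions, the equivariant projection $Z\to\cN$ is onto and its kernel is all of $\ker S$. Therefore $\cN\oplus\ker S\cong Z\cong\mathcal P\otimes\R^3$.
\end{proof}

\section{The lower bound without symmetry}

To prove Theorem~\ref{thm:B} we extend the Gauss map to a rational map of degree $b-1$ by attaching convex spherical discs. The closed surface carries $2b$ nonpositive directions, and each disc costs at most one of them. The function $\zeta$ then gives one back.

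The first lemma also follows from the known generic index $2d-1$ and nullity $3$ of rational maps \cite{EK,MR91}. We give a direct proof. Quadratic forms are extended to complex functions as Hermitian forms, which does not change their index.

\begin{lemma}\label{lem:rational}
Let $g:\mathbb{CP}^1\to\Sph$ be holomorphic of degree $d\ge1$, and give $\mathbb{CP}^1$ the pulled-back metric. There is a complex vector space of real-analytic functions, of dimension $2d+2$, on which
\[
 \hat Q(f)=\int\bigl(|\nabla f|^2-2|f|^2\bigr)\le0 .
\]
\end{lemma}

\begin{proof}
In a stereographic coordinate write $g=p/q$, with $p,q$ coprime homogeneous polynomials of degree $d$. For homogeneous polynomials $p_1,q_1$ of degree $d$, put
\[
 f=\frac{p_1\bar p+q_1\bar q}{|p|^2+|q|^2},\qquad\phi=\Delta f+2f .
\]
Where $q\ne0$, let $w=p/q$, $\alpha=p_1/q$, $\beta=q_1/q$ and $h=\alpha-\beta w$. Away from the branch points, $w$ is a local coordinate and $\Delta=(1+|w|^2)^2\partial_w\partial_{\bar w}$. We compute
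\[
 f=\frac{\alpha\bar w+\beta}{1+|w|^2},\qquad
 \partial_{\bar w}f=\frac h{(1+|w|^2)^2},\qquad
 \phi=\frac{dh}{dw}+2\beta .
\]
If $f\equiv0$, then $h=\phi=0$ and so $\alpha=\beta=0$. Thus the functions $f$ form a space of dimension $2d+2$.

The function $\phi$ is meromorphic, and the form $\phi\,dw=dh+2\beta\,dw$ is holomorphic even at the branch points. The same computation applies where $p\neq0$, with the roles of $p$ and $q$ exchanged. Hence $\phi\in L^2$, and the $1$-form
\[
 \phi\,\partial\bar f=\frac{\bar h}{(1+|w|^2)^2}\,\phi\,dw
\]
is smooth on $\mathbb{CP}^1$. Stokes' theorem gives $\int\phi\,\Delta\bar f=0$. Therefore
\[
 \int|\phi|^2=2\int\phi\bar f=-2\hat Q(f).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cap}
Let $D$ be a smooth closed disc in an open hemisphere of $\Sph$ whose boundary has geodesic curvature $k_g>0$. If $f\in H^1(D)$ is nonzero and $\int_{\partial D}f=0$, then $\int_D|\nabla f|^2>2\int_D|f|^2$.
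\end{lemma}

\begin{proof}
It suffices to treat real $f$. Let $u$ minimize the Rayleigh quotient under the constraint, with $\int_Du^2=1$ and $\int_D|\nabla u|^2=\mu$. Then $\mu>0$, $\Delta u=-\mu u$, and the outward derivative $u_n$ is constant on $\partial D$. With $t$ denoting arclength on $\partial D$, Reilly's formula \cite{R} reads
\[
 \int_D\bigl((\Delta u)^2-|\nabla^2u|^2-|\nabla u|^2\bigr)
 =\int_{\partial D}\bigl(2u_nu_{tt}+k_g(u_n^2+u_t^2)\bigr).
\]
The term $u_nu_{tt}$ integrates to zero, and $|\nabla^2u|^2\ge\frac12(\Delta u)^2$. So
\[
 \tfrac12\mu^2-\mu\ge\int_{\partial D}k_g(u_n^2+u_t^2)\ge0,
\]
and $\mu\ge2$. If $\mu=2$, then $u_t=0$, and the constraint gives $u=0$ on $\partial D$. This is impossible, because the first Dirichlet eigenvalue of $D$ exceeds that of the hemisphere, which is $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let
\[
 K_j^*=\{y\in\Sph:\ip yx\le0\text{ for all }x\in K_j\}
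\]
be the polar of the hole $K_j$. It is a convex disc in an open hemisphere, and $\nu$ maps $\Gamma_j$ diffeomorphically onto $\partial K_j^*$. By \eqref{eq:frame}, $\partial K_j^*$ has arclength element $\kappa\,ds$, inner normal $-X$ and geodesic curvature $1/\kappa$. Since $\partial_\eta\nu=-\kappa X$, the Gauss map sends a collar of $\Gamma_j$ in $\Sigma$ diffeomorphically onto an \emph{exterior} collar of $K_j^*$.

Attach each $K_j^*$ to $\Sigma$ along $\Gamma_j$ by means of $\nu$. We obtain a sphere $\hat\Sigma$ and a branched covering $g:\hat\Sigma\to\Sph$, equal to $\nu$ on $\Sigma$ and to the inclusion on each $K_j^*$. Give $\hat\Sigma$ the complex structure that makes $g$ holomorphic. On $\Sigma$ the pulled-back metric is $\frac12|A|^2$ times the induced metric. By Gauss--Bonnet,
\[
 \int_\Sigma\tfrac12|A|^2=L+2\pi(b-2),\qquad|K_j^*|=2\pi-|\Gamma_j| .
\]
The total area is $4\pi(b-1)$, so $g$ has degree $b-1$.

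Lemma~\ref{lem:rational} now provides a space of dimension $2b$ on which $\hat Q\le0$. Let $U$ be the subspace defined by the $b$ conditions
\begin{equation}\label{eq:mean}
 \int_{\partial K_j^*}f=\int_{\Gamma_j}\kappa f\,ds=0,\qquad j=1,\dots,b .
\end{equation}
Then $\dim U\ge b$. Put $Q(f,f)=\int_\Sigma(|\nabla f|^2-|A|^2|f|^2)$, so that $S\le Q$. A nonzero $f\in U$ is real-analytic, so it does not vanish identically on any $K_j^*$. By conformal invariance and Lemma~\ref{lem:cap},
\[
 Q(f,f)=\hat Q(f)-\sum_j\int_{K_j^*}\bigl(|\nabla f|^2-2|f|^2\bigr)<0 .
\]
Thus restriction to $\Sigma$ identifies $U$ with a subspace of $H^1(\Sigma;\mathbb C)$ on which $Q$ is negative definite.

For one more direction, integrate by parts using \eqref{eq:frame}:
\[
 Q(f,\zeta)=-\int_{\partial\Sigma}\kappa f\,ds\qquad\text{for all }f\in H^1(\Sigma;\mathbb C).
\]
So $Q(\zeta,\zeta)=0$, and $\zeta$ is $Q$-orthogonal to $U$ by \eqref{eq:mean}. Let $\psi$ be the constant function $1$ minus its $Q$-orthogonal projection onto $U$. Then $Q(\psi,\zeta)=-\int_{\partial\Sigma}\kappa\,ds<0$. For small $\varepsilon>0$, the function $\zeta+\varepsilon\psi$ is therefore $Q$-negative and $Q$-orthogonal to $U$. Hence $Q$ is negative definite on a space of dimension at least $b+1$, and so is $S$.
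\end{proof}

\end{document}
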